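\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Integral factorial ratios of height $2$ and small norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $a_1,\ldots,a_K$ and $b_1,\ldots,b_L$ be natural numbers with $\sum a_i=\sum b_j$. They are said to form an \emph{integral factorial ratio} of \emph{height} $L-K$ if
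$$
\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}\in\mathbb N\qquad\text{for all } n\in\mathbb N.
$$
The ratios of height $1$ are known. Vasyunin \cite{V} found three infinite families and fifty two sporadic examples, and Bober \cite{Bo} proved that there are no others, using work of Rodriguez-Villegas \cite{RV} and of Beukers and Heckman \cite{BH}. Soundararajan \cite{S1} gave a second proof, based on the mean square of an associated step function. In \cite{S2} he went on to height $2$, and determined, up to finitely many exceptions, the tuples for which this mean square is at most slightly larger than $1/3$. We give a short, self-contained proof of this last theorem, which also reveals four families missing from its statement.

We use the language of \cite{S1,S2}. A \emph{list} $\fa=[a_1,\ldots,a_\ell]$ is a multiset of non-zero integers in which $a$ and $-a$ never both occur. It has length $\ell(\fa)$ and sum $s(\fa)$, and its \emph{height} $h(\fa)$ is the number of negative entries less the number of positive ones. It is \emph{primitive} if its entries have gcd $1$. The list $\fa+\fb$ is formed by concatenating and cancelling pairs $a,-a$; this makes lists into an abelian group. For an integer $k\ne0$, the \emph{dilate} $k\fa$ has entries $ka_i$. (So $2\fa$ is not the same as $\fa+\fa$.) The factorial ratio above is identified with the list $[a_1,\ldots,a_K,-b_1,\ldots,-b_L]$.

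Put $\psi(x)=\frac12-\{x\}$. We attach to $\fa$ the odd, $1$-periodic function $\fa(x)=\sum_i\psi(a_ix)$, which we evaluate \emph{only at irrational} $x$. By Parseval's formula, the \emph{norm} of $\fa$ is
$$
N(\fa)=\int_0^1\fa(x)^2\,dx=\frac1{12}\sum_{i,j}\frac{(a_i,a_j)^2}{a_ia_j}.
$$
If $s(\fa)=0$, then $\fa(x)+h(\fa)/2$ is the integer $\sum\lfloor a_ix\rfloor-\sum\lfloor b_jx\rfloor$, which vanishes for small $x>0$. Landau's criterion \cite{L} states that the ratio is integral precisely when this integer is never negative. As $\fa(x)$ is odd, this is equivalent to $|\fa(x)|\le h(\fa)/2$. Since $\fa(x)$ takes values in $h(\fa)/2+\mathbb Z$, we may also say that
\begin{equation}\label{landau}
\text{a list $\fa$ with sum $0$ is integral if and only if } |\fa(x)|<h(\fa)/2+1 \text{ for all } x.
\end{equation}

\begin{definition}
An integral list of height $2$ is reducible if it is the sum of two integral lists of height $1$, and irreducible otherwise.
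\end{definition}

\begin{theorem}\label{main}
There is a $\delta>0$ such that all but finitely many primitive lists with sum $0$, height $2$ and norm at most $1/3+\delta$ belong to one of the $32$ families of Section~\ref{families}. Two of these families have three parameters, and thirty have two. Every list of height $2$ in any of the families is an integral factorial ratio. In twenty of the families, every list of height $2$ is reducible. Each of the other twelve contains infinitely many primitive lists of height $2$, and all but finitely many of these are irreducible.
\end{theorem}

This is Theorem 1.2 of \cite{S2}, with one strengthening and one correction. (We refer throughout to the arXiv version.) The strengthening is in the last sentence, where \cite{S2} asserts that infinitely many of the lists are irreducible. The correction is that \cite{S2} has $28$ families. To these one must add the four reducible families
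\begin{equation}\label{new}
\begin{aligned}
&[a,12a,-3a,-4a,-b,b-6a], &\quad& [3a,-a,-12a,2b,-b,10a-b],\\
&[a,12a,-4a,-6a,-b,b-3a], && [4a,-a,-12a,2b,-b,9a-b].
\end{aligned}
\end{equation}
The two on the left come from lists that appear in Section 3.1 of \cite{S2}, but whose families are not recorded there. The two on the right come from $[1,-3,12]$ and $[1,-4,12]$, which have norm $1/6$ and are absent from Lemma 2.1 of \cite{S2}. We check at the end of Section~\ref{irred} that all four are needed.

The proof in \cite{S2} rests on a catalogue of lists of small norm, drawn from the computer-assisted work in \cite{S1}. It treats reducibility and integrality family by family, partly through a construction with monotone lists. For irreducibility it uses the classification in height $1$, followed by a long inspection of cases. We need none of this. Completing a square at the prime $2$ gives the catalogue by hand (Section~\ref{small}). Integrality and reducibility then follow from the triangle inequality (Section~\ref{integral}). Irreducibility follows from the same limiting argument that produces the families (Sections~\ref{families} and~\ref{irred}). Beyond Landau's criterion, we quote only Mertens's estimate for $\prod(1-1/p)$.

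Several ideas are taken from Soundararajan: the use of the norm, the identity \eqref{split} (Proposition 2.2 of \cite{S1}), the symmetry $x\mapsto x+\frac12$ (Section 4.1 of \cite{S1}), and the plan of breaking a list into nearly orthogonal pieces. The bound in Lemma~\ref{length} is due to Bell and Bober \cite{BB}, and is sharpened in \cite{S1}. Our proof of it uses a random partition, in the spirit of the random binning of Rahimi and Recht \cite{RR}.

\section{Toward the proof of Theorem \ref{main}: lists of small norm}\label{small}

\noindent We work with $Q(\fa)=12N(\fa)=\langle\fa,\fa\rangle$, where
\begin{equation}\label{form}
\langle\fa,\fb\rangle=\sum_{a\in\fa,\ b\in\fb}\frac{(a,b)^2}{ab},
\qquad\text{and}\qquad
\frac{(a,b)^2}{|ab|}=\prod_p p^{-|\ord_pa-\ord_pb|}.
\end{equation}
The form $Q$ is non-negative and is unchanged by dilation. If a prime $p$ divides no entry of $\fb$, then $\langle\fb,p\fc\rangle=\langle\fb,\fc\rangle/p$, and so
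\begin{equation}\label{split}
Q(\fb+p\fc)=\Big(1-\frac1p\Big)\big(Q(\fb)+Q(\fc)\big)+\frac1p\,Q(\fb+\fc).
\end{equation}
A non-empty list either has all its entries equal, in which case $Q=\ell^2$, or is a dilate of such a list $\fb+p\fc$ with $\fb$ and $\fc$ shorter and non-empty. By induction, $Q\ge1$ for every non-empty list.

Call the lists $[t]$ and $[t,-2t]$ \emph{atoms}. They have $Q=1$. Since $[t]=[2t]+[t,-2t]$ and $[t,-2t]=[t]+[-2t]$, an atom is also a sum of two atoms. Our aim in this section is the following catalogue.

\begin{proposition}\label{catalogue}
Let $\fa$ be a non-empty list with $Q(\fa)\le2$. Then $\fa$ has no repeated entry. Either $\fa$ is a dilate of a list in Table~\ref{tab}, or $\fa$ is a sum of two atoms and $Q(\fa)>5/3$.
\end{proposition}

The lists in the upper part of the table are sums of two atoms, and we call those in the lower part \emph{exceptional}. The last column is not needed until Section~\ref{integral}.

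\begin{table}[ht]
\centering\small
\begin{tabular}{|c||l|l|l|}
\hline
$Q$ & $\fa$ & $\fa^*$ & Right-hand limits of $\fa(x)$\\
\hline
$1$ & $[1]$ & $[1,-2]$ & $1/2$\\
$4/3$ & $[1,-3]$ & $[1,-2,-3,6]$ & $(0,-1,-2)/3$\\
$3/2$ & $[1,-4]$ & $[1,-2,4]$ & $(0,-1,-2,-3)/4$\\
$8/5$ & $[1,-5]$ & $[1,-2,-5,10]$ & $(0,-1,-2,-3,-4)/5$\\
$5/3$ & $[1,-6]$ & $[1,-2,6]$ & $(0,-1,-2,-3,-4,-5)/6$\\
$5/3$ & $[2,-3]$ & $[2,3,-6]$ & $(0,1,-4,3,-2,-1)/6$\\
$5/3$ & $[1,-2,-3]$ & $[1,-3,6]$ & $(-3,1,-1,-3,-5,-1)/6$\\
\hline
$17/9$ & $[1,-3,9]$ & $[1,-2,-3,6,9,-18]$ & $(9,13,17,3,7,11,-3,1,5)/18$\\
$2$ & $[1,-3,-4,12]$ & $[1,-2,-3,4,6,-12]$ & $(0,1,2,1,0,1,0,1,0,-1,0,1)/2$\\
$2$ & $[1,-3,-4]$ & $[1,-2,-3,4,6]$ & $(-1,0,1,0,-1,0,-1,0,-1,-2,-1,0)/2$\\
$2$ & $[1,-3,12]$ & $[1,-2,-3,6,-12]$ & $(3,4,5,6,1,2,3,4,-1,0,1,2)/6$\\
$2$ & $[1,-2,-3,12]$ & $[1,-3,6,-12]$ & $(0,1,2,3,1,2,0,1,-1,0,1,2)/3$\\
$2$ & $[1,-4,12]$ & $[1,-2,4,-12]$ & $(2,3,4,1,2,3,0,1,2,-1,0,1)/4$\\
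$2$ & $[1,-4,-6,12]$ & $[1,-2,4,6,-12]$ & $(0,3,2,1,0,3,-2,1,0,-1,-2,1)/4$\\
$2$ & $[3,4,-12]$ & $[3,-4,-6,12]$ & $(6,-1,-8,-3,2,-5,0,-7,-2,3,-4,-11)/12$\\
$2$ & $[2,-3,-4,12]$ & $[2,3,-4,-6,12]$ & $(0,5,10,3,-4,1,6,11,4,-3,2,7)/12$\\
$2$ & $[1,-2,-3,4]$ & $[1,-3,-4,6]$ & $(0,0,0,1,0,0,0,0,-1,0,0,0)$\\
\hline
\end{tabular}
\medskip
\caption{Lists of small norm. Only those in the last row have sum $0$.}\label{tab}
\end{table}

\begin{lemma}\label{odd}
A non-empty list with odd entries and $Q\le2$ is a dilate of $[1]$, of $[1,-3,9]$, or of $[a,-b]$ with $a\neq b$ positive and coprime. The respective values of $Q$ are $1$, $17/9$ and $2-2/(ab)$.
\end{lemma}

\begin{proof}
We may take $\fa$ primitive, and we use induction on the sum of the absolute values of its entries. Lengths $1$ and $2$ are immediate from \eqref{form}. If $\ell(\fa)\ge3$, write $\fa=\fb+p\fc$ as in \eqref{split}, with $\fb,\fc$ non-empty and $p\ge3$. One of $\fb,\fc$ has length at least $2$. By induction it has $Q\ge4/3$, and indeed $Q>3/2$ unless it is a dilate of $[1,-3]$.

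If $\fb+\fc$ is empty, then \eqref{split} gives $4/3\le Q(\fb)\le p/(p-1)$. Thus $p=3$ and $\fb$ is a dilate of $[1,-3]$, which is impossible since $p$ divides no entry of $\fb$.

So $Q(\fb+\fc)\ge1$, and \eqref{split} gives $7/3\le Q(\fb)+Q(\fc)\le2+1/(p-1)$. Hence $p=3$, one of $\fb,\fc$ has length $1$, and the other, necessarily $\fc$, is a dilate of $[1,-3]$. Now \eqref{split} gives $Q(\fb+\fc)\le4/3$. As $\fb+\fc$ has odd length, it has length $1$ by induction. Therefore $\fb=[t]$, $\fc=[-t,3t]$ and $\fa=t[1,-3,9]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{catalogue}]
Take $\fa$ primitive, and let $2^m$ be the largest power of $2$ dividing one of its entries. We use induction on $m$. The case $m=0$ is Lemma~\ref{odd}.

\smallskip
\noindent{\bf The case $m=1$.} Write $\fa=\fu+2\fv$, where $\fu$ and $\fv$ have odd entries. By \eqref{split},
$$
Q(\fu)+Q(\fv)+Q(\fu+\fv)=2Q(\fa)\le4.
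$$
If $\fu+\fv$ is empty, then $\fa=\fu+(-2)\fu$ and $Q(\fa)=Q(\fu)$, and Lemma~\ref{odd} gives the result.

Otherwise Lemma~\ref{odd} applies to each of $\fu$, $\fv$, $\fu+\fv$; in particular $\fa$ has no repeated entry. The three lengths have an even sum. They are not all $2$, for then all three lists would be dilates of $[1,-3]$, whereas a sum of two such dilates has length $2$ only when it is a dilate of $[1,-9]$. So one length is $2$ and two are odd. Since $4/3+1+17/9>4$, both odd lengths are $1$. One of the expressions
$$
\fa=\fu+2\fv=\big(\fu+(-2)\fu\big)+2(\fu+\fv)=(\fu+\fv)+\big((-1)\fv+2\fv\big)
$$
therefore displays $\fa$ as a sum of two atoms. Moreover $Q(\fa)>5/3$, unless $\fu$, $\fv$, $-(\fu+\fv)$ are, up to a common dilation, $[1]$, $[-3]$, $[-1,3]$ in some order. The six orders give the six lists in the table with $Q=5/3$.

\smallskip
\noindent{\bf The case $m\ge2$.} Write $\fa=\fu+\fv+2\fw$, where $\fu$ consists of the odd entries and $2\fw$ of the multiples of $2^m$. From \eqref{form} we have
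$$
\langle\fu,\fv\rangle=\tfrac12\langle2\fu,\fv\rangle,\qquad
\langle\fv,2\fw\rangle=\tfrac12\langle\fv,\fw\rangle,\qquad
\langle\fu,2\fw\rangle=\tfrac14\langle2\fu,\fw\rangle.
$$
Completing the square, we obtain
\begin{equation}\label{square}
3Q(\fu)+3Q(\fw)+Q(\fr)=4Q(\fa)\le8,\qquad\text{where}\quad \fr=2\fu+\fw+\fv+\fv.
\end{equation}
Thus $Q(\fu),Q(\fw)\le5/3$, so that $\fu$ and $\fw$ have length $1$ or $2$ by Lemma~\ref{odd}. Also $Q(\fr)\le2$, and the entries of $\fr$ are even and not divisible by $2^m$. By induction, $\fr$ has no repeated entry. Since $\fr$ differs from $2\fu+\fw$ by $\fv+\fv$, \emph{the absolute values occurring in $\fr$ are those that occur in exactly one of $2\fu$ and $\fw$}. Once the signs in $\fr$ are chosen, $\fv$ is determined.

(i) Suppose $\fu=[u]$ and $\fw=[w]$. If $w=\pm2u$, then $\fr$ is empty and $\fa$ is $u[1,-4]$ or $u[1,-2,4]$. Otherwise $\fr=[\pm2u,\pm w]$. Then $\fa$ is the sum of $[u]$ or $[u,-2u]$ with $[2w]$ or $[2w,-w]$. It has no repeated entry, and $Q(\fa)\ge7/4$ by \eqref{square}.

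(ii) Suppose $\fu$ and $\fw$ both have length $2$. Then \eqref{square} forces both to be dilates of $[1,-3]$, and $\fr$ to be empty. So $\fw=\pm2\fu$, and $\fa$ is a dilate of $[1,-3,-4,12]$ or $[1,-2,-3,4,6,-12]$.

(iii) Suppose the lengths are $1$ and $2$ in some order. Then $\fr$ has odd length, and equality must hold in \eqref{square}. The list of length $2$ is a dilate of $[1,-3]$, and $Q(\fr)=1$, so $\fr$ has length $1$ by induction. Up to dilation, then, either $2\fu=[2,-6]$ or $\fw=[-2,6]$; the other of these two lists, and $\fr$, are $[\pm2]$ and $[\pm6]$ in some order. Solving for $\fv$, we find that $\fa$ is one of
$$
\begin{array}{ll}
[1,-3]+\big([-4]\text{ or }[-2,4]\big)+\big(\emptyset\text{ or }[6]\big), &
\ [-4,12]+\big([1]\text{ or }[-1,2]\big)+\big(\emptyset\text{ or }[-6]\big),\\[3pt]
{[1,-3]}+\big([12]\text{ or }[6,-12]\big)+\big(\emptyset\text{ or }[-2]\big), &
\ [-4,12]+\big([-3]\text{ or }[3,-6]\big)+\big(\emptyset\text{ or }[2]\big).
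\end{array}
$$
Up to sign, these are the sixteen lists in the last eight rows of the table.
\end{proof}

\section{Proof of Theorem \ref{main}: reduction to $32$ families}\label{families}

\noindent Fixed lists $\fa_1,\ldots,\fa_r$ \emph{generate} the family of lists $x_1\fa_1+\cdots+x_r\fa_r$, where the $x_i$ are non-zero integers with $\sum x_is(\fa_i)=0$. The families in the theorem are of three types.

\smallskip
\noindent{\bf Type A} (two families, three parameters). These are generated by four atoms:
$$
[a+b+c,-a,-b,-c]\qquad\text{and}\qquad[2a,-a,2b,-b,-c,c-a-b].
$$

\noindent{\bf Type B} (eighteen families, two parameters). Let $\fc$ be one of the eighteen exceptional lists with non-zero sum. The generators are $[1],[1],\fc$ if $\ell(\fc)$ is even, and $[1],[1,-2],\fc$ if $\ell(\fc)$ is odd.

\smallskip
\noindent{\bf Type C} (twelve families, two parameters). The generators $\fa_1,\fa_2,\fa_3$ are given by a row below.
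$$
\begin{array}{|c|c|c|}
\hline
\fa_1&\fa_2&\fa_3\\
\hline
[1]&[1,-3]\text{ or }[1,-2,-3,6]&[1,-2,4],\ [1,-2,-3],\ [2,3,-6],\ [1,-3,6]\text{ or }[1,-2,6]\\
{[1]}&[1,-2,4]&[1,-4]\\
{[1,-2]}&[1,-2,4]&[1,-2,4]\\
\hline
\end{array}
$$
Types A and B consist of the sixteen families in Section 3.1 of \cite{S2} together with \eqref{new}. Type C consists of the twelve families in Sections 3.2 and 3.3 there.

\begin{lemma}\label{length}
A list $\fa$ of length $\ell\geq 1$ satisfies $Q(\fa)\gg\ell/(\log2\ell)^2$.
\end{lemma}

\begin{proof}
Select each prime power $p^j$ ($j\ge1$) independently with probability $1-1/p$. Put two entries in the same class if they are divisible by the same selected prime powers. By \eqref{form}, this happens for $a$ and $b$ with probability $(a,b)^2/|ab|$. Hence $Q(\fa)$ is the expected value of $\sum h(C)^2$, summed over the classes $C$. If $C$ consists of copies of a single integer, then $h(C)^2\ge\ell(C)$. So it suffices to show that a given entry $a$ lies in such a class with probability $\gg(\log2\ell)^{-2}$.

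For each entry $b\ne a$, choose a prime $p$ with $\ord_pb\ne\ord_pa$. Then $b$ is separated from $a$ provided that $p^{\ord_pa+1}$ and (if $p\mid a$) $p^{\ord_pa}$ are selected. Fewer than $\ell$ primes are involved, so the probability is at least the product of $(1-1/p)^2$ over the first $\ell$ primes. Mertens's estimate completes the proof.
\end{proof}

\begin{lemma}\label{blocks}
A sequence of lists $\fa^{(n)}$ with $Q(\fa^{(n)})$ bounded has a subsequence along which
$$
\fa^{(n)}=x_1\fa_1+\cdots+x_r\fa_r .
$$
Here the \emph{blocks} $\fa_i$ are fixed primitive lists, the $x_i=x_i(n)$ are non-zero integers, and no ratio $x_i/x_j$ with $i\ne j$ takes the same value twice. Whenever $\fa^{(n)}$ has this form, $Q(\fa^{(n)})\to\sum Q(\fa_i)$. If in addition $s(\fa^{(n)})=0$, then the number of blocks with non-zero sum is either $0$ or at least $3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{length} we may assume that the length is constant. Order the entries, and pass to a subsequence along which the ratio of any two entries is either constant or never repeats. Grouping together the entries with constant ratios gives the blocks. If the ratio of two entries is $u/v$ in lowest terms, their term in \eqref{form} is $1/(uv)$, and for entries from different blocks this tends to $0$. Finally, a relation $\sum x_is(\fa_i)=0$ cannot have exactly one non-zero term, nor exactly two, since that would fix a ratio $x_i/x_j$.
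\end{proof}

The proof applies equally to finitely many sequences at once, by considering all their entries together. The multipliers $x_i$ are then common to all the sequences, and the blocks may be empty or imprimitive.

\medskip
We now prove the first assertion of Theorem~\ref{main}. If it fails, there are distinct primitive lists $\fa^{(n)}$ with sum $0$, height $2$ and $Q(\fa^{(n)})\le4+1/n$, none of which lies in any of the families. Apply Lemma~\ref{blocks}. Then $\sum Q(\fa_i)\le4$, and $r\ge2$ because the lists are distinct and primitive.

Suppose every block has sum $0$. A sum of two atoms with $s=0$ is either empty or has a repeated entry. So by Proposition~\ref{catalogue}, the only blocks with sum $0$ and $Q\le2$ are those in the last row of the table, and they have $Q=2$. Hence there are two blocks, both from that row. But these have height $0$, a contradiction.

So at least three blocks have non-zero sum. Either there are four blocks, all atoms, or there are three, which we order so that $Q(\fa_1)\le Q(\fa_2)\le Q(\fa_3)\le2$. By Proposition~\ref{catalogue}, one of the following holds.

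\emph{The list $\fa^{(n)}$ is a sum of four atoms.} Since $[t]$ has height $\pm1$ and $[t,-2t]$ has height $0$, two or four of the atoms have length $1$. This is type A.

\emph{The blocks $\fa_1,\fa_2$ are atoms and $\fa_3$ is exceptional.} If $\ell(\fa_3)$ is even, then $h(\fa_3)=0$, and both atoms must have length $1$. If $\ell(\fa_3)$ is odd, then exactly one of them does, by parity. This is type B.

\emph{There are three blocks, and $\fa_2$ is not an atom.} Then $Q(\fa_2)\ge4/3$ and $Q(\fa_3)\le5/3$, so all blocks come from the upper part of the table. There the lists of even length have height $0$ and those of odd length have height $\pm1$. So exactly two blocks have odd length. Apart from $[1]$, the available lists of odd length are $[1,-2,4]$, with $Q=3/2$, and four lists with $Q=5/3$. If $[1]$ is not a block, then the blocks must be $[1,-2]$, $[1,-2,4]$, $[1,-2,4]$. If $[1]$ is a block, then the other two values of $Q$ add up to at most $3$. The block of even length then has $Q=4/3$, or else it is $[1,-4]$ and is accompanied by $[1,-2,4]$. This is type C.

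In each case $\fa^{(n)}$ lies in one of the families, which is the desired contradiction.

\section{Integrality and reducibility}\label{integral}

\noindent Let $M(\fa)=\sup_x|\fa(x)|$, which is unchanged by dilation. The function $\fa(x)$ has slope $-s(\fa)$ near each irrational point, so $|\fa(x)|<M(\fa)$ whenever $s(\fa)\ne0$. We claim that
\begin{equation}\label{sup}
M(\fa)\le Q(\fa)/2\qquad\text{for every list in Table~\ref{tab}.}
\end{equation}
Since $\psi(x+\frac12)=\psi(2x)-\psi(x)$, the shift $x\mapsto x+\frac12$ replaces each odd entry $a$ by $2a,-a$. In every row of the table this gives $\fa(x+\frac12)=\pm\fa^*(x)$, so we need only consider $\fa$. Let $q$ be the least common multiple of its entries. The function $\fa(x)$ is odd, and is linear between consecutive multiples of $1/q$. Therefore $M(\fa)$ is the largest absolute value of its right-hand limits at $0,1/q,\ldots,(q-1)/q$. These limits are given in the last column, and \eqref{sup} follows.

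\smallskip
\noindent{\bf Type C.} For a list $\fa$ of height $2$ in one of these families, \eqref{sup} gives
$$
|\fa(x)|<\sum_{i=1}^3M(\fa_i)\le\frac12\sum_{i=1}^3Q(\fa_i)\le2.
$$
So $\fa$ is integral by \eqref{landau}.

\smallskip
\noindent{\bf Types A and B.} A list of height $2$ in one of these families has the form $\fa=\fe_1+\fe_2+\fc$, where $\fe_1,\fe_2$ are atoms, $M(\fc)\le1$, and $t=s(\fe_1+\fe_2)$ is non-zero. In type B this follows from \eqref{sup}. In type A, at least two of the four atoms consist of a single negative entry, and we take these as $\fe_1,\fe_2$.

Let $\fe$ be whichever of the atoms $[t]$ and $[-t,2t]$ makes $\ell(\fc+\fe)$ odd, and write
$$
\fa=(\fc+\fe)+(\fe_1+\fe_2-\fe).
$$
Both summands have sum $0$ and odd length, so their functions take values in $\frac12+\mathbb Z$. By the triangle inequality these values are less than $3/2$ in size, and so they are $\pm\frac12$. Taking $x>0$ small, we see that both heights are $\pm1$. As they add up to $2$, both equal $1$. By \eqref{landau} both summands are integral, and therefore $\fa$ is integral and reducible.

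\section{Irreducibility}\label{irred}

\noindent Fix a family of type C, with generators $\fa_1,\fa_2,\fa_3$. Thus $\fa_1$ is an atom, while $\fa_2$ and $\fa_3$ are not. All the $s(\fa_i)$ are non-zero, so any one ratio of two multipliers determines all three multipliers up to scaling. With finitely many exceptions for this ratio, the multipliers are non-zero and there is no cancellation between the three parts. The height is $2$ once the multipliers of the two generators of odd length have the appropriate signs. Hence the family contains infinitely many primitive lists of height $2$.

Suppose that infinitely many of them are reducible, say $\fa^{(n)}=\fb^{(n)}+\fc^{(n)}$. We may assume that no ratio of their multipliers repeats. The functions $\fb^{(n)}(x)$ and $\fc^{(n)}(x)$ take only the values $\pm\frac12$, so $Q(\fb^{(n)})=Q(\fc^{(n)})=3$. Applying Lemma~\ref{blocks} to the three sequences at once, we get
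$$
\fa^{(n)}=\sum x_i\fa_i',\qquad\fb^{(n)}=\sum x_i\fb_i,\qquad\fc^{(n)}=\sum x_i\fc_i .
$$
Different blocks cannot cancel for large $n$, so $\fa_i'=\fb_i+\fc_i$. Two entries of $\fa^{(n)}$ have constant ratio exactly when they come from the same generator. So we may number the blocks in such a way that $\fa_i'$ is a dilate of $\fa_i$ for $i\le3$, and is empty for $i>3$.

We have $\sum Q(\fb_i)=3$. If some $\fb_i$ has non-zero sum, then at least three do, and so the non-empty $\fb_i$ are three atoms. Otherwise, take a block of odd length. It has sum $0$, so its function takes values in $\frac12+\mathbb Z$ and $Q\ge3$; thus it is the only non-empty block. The same alternative holds for the $\fc_i$.

Since $s(\fa_1')\ne0$, at least one of the two sequences consists of three atoms. If the other had a single block, then one of $\fa_2',\fa_3'$ would be an atom or empty, which is false. So both consist of three atoms. Each of $\fa_2',\fa_3'$ needs an atom from both sequences. At least one of the remaining two atoms has index $1$, and then so does the other, since there is nothing left to cancel it. Thus $\fb_i$ and $\fc_i$ are atoms for $i=1,2,3$, and
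$$
\sum_{i=1}^3x_is(\fb_i)=\sum_{i=1}^3x_is(\fc_i)=0 .
$$
These two relations must be proportional, for otherwise they would determine $x_1/x_2$. In particular,
\begin{equation}\label{ratio}
s(\fb_1)/s(\fc_1)=s(\fb_2)/s(\fc_2).
\end{equation}

When two atoms partly cancel, we have one of
$$
[t,-2t]+[2t]=[t],\qquad[t,-2t]+[-t]=[-2t],\qquad[t,-2t]+[2t,-4t]=[t,-4t].
$$
The only other way to write an atom as a sum of two atoms is $[t]+[-2t]$. So the left side of \eqref{ratio} is $1$, $-2$ or $-1/2$. On the other hand, $\fa_2$ is $[1,-3]$, $[1,-2,-3,6]$ or $[1,-2,4]$, so there is no cancellation in $\fb_2+\fc_2$. Up to dilation and order, this sum is one of
$$
[1]+[-3],\qquad[1,-2]+[-3,6],\qquad[1]+[-2,4],\qquad[1,-2]+[4].
$$
So the right side of \eqref{ratio} is $(-3)^{\pm1}$, $2^{\pm1}$ or $(-4)^{\pm1}$. This contradiction completes the proof of Theorem~\ref{main}.

\medskip
The same reasoning shows that the families \eqref{new} cannot be omitted. Take a sequence of distinct primitive lists of height $2$ in one of them. Its blocks are two atoms and one of
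$$
[1,-3,-4,12],\qquad[1,-4,-6,12],\qquad[1,-3,12],\qquad[1,-4,12],
$$
so its norms tend to $(1+1+2)/12=1/3$. If infinitely many of its terms lay in another family of type B or C, that family would have the same generators, which is not so. If infinitely many were of type A, the exceptional block would be a sum of two atoms. None of the four lists just displayed is such a sum.

\section{The construction with monotone lists}

\noindent The second theorem of \cite{S2} was not used above. We include a proof, which is Soundararajan's argument shortened by means of \eqref{landau}. A list $\fb$ is \emph{monotone} if $\sum_{b\in\fb}\lfloor by\rfloor$ is a monotone function of the irrational variable $y$.

\begin{theorem}[Theorem 1.4 of \cite{S2}]
Let $\fa$ and $\fb$ be primitive lists, with $\fb$ monotone, whose sums $u=s(\fa)$ and $v=s(\fb)$ are non-zero and coprime. If $v\fa+(-u)\fb$ is integral of height $D$, then every list $a\fa+b\fb+[-au-bv]$ of height $D+1$ is integral.
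\end{theorem}

\begin{proof}
Given irrational $x$ and $y$, choose $y'$ with $ux+vy'\in\mathbb Z$ and $0\le vy'-vy<1$. As $(u,v)=1$, we have $(x,y')\equiv(vt,-ut)\pmod1$ for some irrational $t$. Hence $\fa(x)+\fb(y')\le D/2$. Monotonicity says that $\fb(y)+vy$ is a non-decreasing function of $vy$, so $\fb(y)<\fb(y')+1$. Thus $\fa(x)+\fb(y)<D/2+1$, and by oddness $|\fa(x)+\fb(y)|<D/2+1$. The last entry of the list contributes at most $1/2$, and \eqref{landau} applies.
\end{proof}

\end{document}
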